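\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Optimal Trade without Priors\\ when Both Values and Costs Are Private}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study trade in divisible goods when the buyer's valuation and the seller's cost function are both private and there is no prior. If the two functions have known constant elasticities of scale, a constant mark-up makes truth-telling dominant for both traders, balances the budget, and realizes more than $2/e$ of the efficient surplus at every profile, with any number of goods. It is the unique optimal prior-free mechanism, and Bayesian mechanisms do no better in the worst case. If the elasticities are private too, they can be elicited by rationing trade. We find the largest share of the surplus that the traders can be guaranteed at each pair of elasticities, and approach all these shares with a single mechanism. We also find the exact guarantee in markets of any size without economies of scope across buyers, and give a guarantee for non-constant elasticities.

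\medskip
\noindent \textsc{Jel Classification: }D44, D47, D82.
\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation}

A buyer and a seller who negotiate over quantity or quality rarely know each other's payoffs, and whoever writes the rules of the negotiation knows neither. Bergemann, Heumann and Morris (2023) showed that a seller with an iso-elastic cost can do without a prior: a constant mark-up gives her the best share of the efficient surplus that can be guaranteed against all distributions of demand. They also solved the mirror problem of a buyer who faces an unknown cost. In each problem, the payoff function of one side is public.

When both sides have private information, the benchmark results are negative. For an indivisible good, the mechanisms with dominant strategies, voluntary participation and a balanced budget are essentially posted prices (Hagerty and Rogerson, 1987). These guarantee no positive share of the gains from trade. Allowing a budget surplus does not restore a guarantee, even if the prior is known (Babaioff, Nisan and Shaulker, 2026). The known constant guarantees rely on information about the distributions or on competition among many traders.

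We show that this conclusion is reversed when the scale of trade is variable, and we solve for the optimal mechanism. An example conveys the first idea. The buyer values quality $q$ at $Aq$, the seller has cost $Bq^{2}/2$, and both $A$ and $B$ are private. Let them trade $q=A/(2B)$ for the payment
\[
Bq^{2}=Aq/2.
\]
The left-hand side does not involve $A$, and $q$ is the buyer's best choice under this tariff. The right-hand side does not involve $B$, and $q$ is the seller's best choice under that tariff. So neither trader gains by misreporting, and they realize $3/4$ of the efficient surplus.

Our results allow any number of goods and arbitrary homogeneous valuations and costs. Let $\eta>1$ be the ratio of the scale elasticity of the cost to that of the valuation. Pricing at $\eta$ times cost is incentive compatible for both traders and realizes the share
\begin{equation}
\rho(\eta)\triangleq(1+\eta)\,\eta^{-\frac{\eta}{\eta-1}}>\frac{2}{e}
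\label{rho}
\end{equation}
of the efficient surplus (Theorem \ref{th:mech}). No other prior-free mechanism attains this guarantee. A designer who knows the prior and needs only Bayesian incentives cannot improve on it in the worst case (Theorem \ref{th:minmax}).

We then make the elasticities private as well, so that the traders have a stake in the mark-up itself. Their incentives are restored if trade occurs with a probability proportional to the gap between the reported elasticities (Theorem \ref{th:elicit}). When the cost elasticity is known and the buyer's is unrestricted, this probability is the Lerner index. Theorem \ref{th:private} gives the exact share of the surplus that the traders can be guaranteed at every pair of elasticities. With no bounds on the elasticities, a single mechanism comes arbitrarily close to the share $(1-1/\eta)\rho(\eta)$ at every profile, and no mechanism does better at any $\eta$.

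Finally we turn to markets, assuming no economies of scope across buyers. If the sellers are substitutes, the optimal guarantee is $\rho(\eta)$ for every number of traders. If $m$ sellers may be complements, the optimal mark-up is $1+m(\eta-1)$ (Theorem \ref{th:market}). A random mark-up gives a positive guarantee when the elasticities vary across traders, goods and quantities within known bounds (Proposition \ref{prop:var}).

\subsection{Related Literature}

The closest work is Bergemann, Heumann and Morris (2023, 2025), which builds on Mussa and Rosen (1978) and Maskin and Riley (1984). The two one-sided tariffs, the shares they give each trader, and the use of Pareto and power distributions as worst cases are theirs. The 2025 paper also observes that the joint surplus under the buyer's optimal tariff is at least $2/e$. What is new in Theorem \ref{th:mech} is that the two tariffs form one mechanism, which is truthful when neither payoff function is known. Their optimality results concern the payoff of a single side, and do not imply our bounds on the joint surplus or our results on private elasticities.

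Myerson and Satterthwaite (1983) proved that efficient bilateral trade is impossible in general. With known independent priors, Deng, Mao, Sivan and Wang (2022) obtained a constant share of the gains from trade. Liu, Qin, Ren and Wang (2026) found the tight share $1/2$, and Bergemann, Cai, Wang, Wu and Xu (2026) extended it to multidimensional markets. Our guarantees need assumptions on elasticities that these papers do not make. In exchange they hold at every profile and in dominant strategies, and hence under any correlation and any beliefs.

\v{C}opi\v{c} and Ponsat\'{\i} (2016), Gerstgrasser et al.\ (2019) and Hagen and Hernando-Veciana (2021) obtain posted-price characterizations on other domains. Such a characterization fails on ours, where the tariff facing each trader depends on the other's report. In a working paper, \v{C}opi\v{c} and Ponsat\'{\i} use lotteries between no trade and trade at a report-dependent price for risk-averse traders of an indivisible good; the mechanism of Theorem \ref{th:elicit} has a similar form. Du and Zhu (2017) construct ex post equilibria for two traders of a divisible good with interdependent values. The prior-free mechanisms of McAfee (1992) and Andreyanov and Sadzik (2021) become efficient as the market grows, while our guarantees hold already with two traders.

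Our market mechanisms are weighted Vickrey--Clarke--Groves mechanisms (Roberts, 1979). Blum, Gupta, Mansour and Sharma (2011) price above production cost to obtain guarantees when the cost is public. The log-uniform distribution in Proposition \ref{prop:var} is familiar from prior-free pricing (Hartline and Roughgarden, 2014).

\section{Model}\label{sec:model}

A seller supplies a bundle $x\in\R_{+}^{d}$ to a buyer. We write $|x|$ for the sum of its coordinates. The buyer has a valuation $v(x)\geq0$ and the seller has a cost $c(x)$, with $c(x)>0$ for $x\neq0$. Payoffs are quasilinear and both traders are risk neutral. The two functions are continuous, nondecreasing and homogeneous:
\begin{equation}
v(\lambda x)=\lambda^{a}v(x),\qquad c(\lambda x)=\lambda^{b}c(x)\qquad\text{for all }\lambda>0,
\label{hom}
\end{equation}
where $0<a<b$. Otherwise they are arbitrary, and need not be concave, convex or separable. Each trader privately knows his or her entire function. The elasticities $a$ and $b$ are public until Section \ref{sec:private}. We define
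\[
\eta\triangleq\frac{b}{a},\qquad p\triangleq\frac{\eta}{\eta-1}=\frac{b}{b-a}.
\]
With $d=1$, the case $a=1$ is quality differentiation and the case $b=1$ is quantity differentiation. The efficient surplus is
\[
S\triangleq\max_{x}\{v(x)-c(x)\}.
\]
The maximum exists because the cost grows faster than the valuation.

A mechanism assigns to each pair of reports a lottery over bundles, a payment $t_{B}$ by the buyer and a payment $t_{S}$ to the seller. At truthful reports we write
\[
V\triangleq\E[v(x)],\quad C\triangleq\E[c(x)],\quad U\triangleq V-t_{B},\quad\Pi\triangleq t_{S}-C,\quad W\triangleq V-C,
\]
where the expectation is over the lottery. We require these quantities to be finite, and measurable in the parameters of the families of types used below. A mechanism is \emph{robust} if:
\begin{enumerate}
\item[(IC)] the truth maximizes each trader's payoff, whatever the other reports;
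\item[(IR)] $U\geq0$ and $\Pi\geq0$ at every profile;
\item[(ND)] there is no deficit, $t_{B}\geq t_{S}$, at every profile.
\end{enumerate}
It is \emph{budget balanced} if $t_{B}=t_{S}$ at every profile, in which case $W=U+\Pi$. Its \emph{surplus guarantee} is the infimum of $W/S$ over profiles with $S>0$.

\begin{lemma}[Scaling]\label{lem:scale}\quad\newline
For all $A,B>0$,
\[
\max_{x}\{Av(x)-Bc(x)\}=A^{p}B^{1-p}S,
\]
and every maximizer satisfies $Av(x)=\eta Bc(x)$.
\end{lemma}

\begin{proof}
Substitute $x=\lambda y$ with $\lambda^{b-a}=A/B$. The objective becomes $A^{p}B^{1-p}(v(y)-c(y))$. If $x$ is a maximizer, then $\lambda^{a}Av(x)-\lambda^{b}Bc(x)$ is maximized at $\lambda=1$, so $aAv(x)=bBc(x)$.
\end{proof}

We record two consequences. First, a maximizer of $v-\mu c$ has $v=\eta\mu c$ and $(\eta-1)\mu c=\mu^{1-p}S$. It therefore generates the surplus $w(\mu)S$, where
\begin{equation}
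w(\mu)\triangleq\frac{\eta\mu-1}{\eta-1}\,\mu^{-p}.
\label{w}
\end{equation}
Second, a robust mechanism has $C\leq V$, so $V/2\leq V-C/2\leq2^{p-1}S$. Hence
\begin{equation}
0\leq C\leq t_{S}\leq t_{B}\leq V\leq2^{p}S.
\label{bound}
\end{equation}

\section{A Surplus-Guarantee Mechanism}

\subsection{A Two-Sided Constant Mark-Up}

The mechanism $M^{\ast}$ selects a bundle
\[
x\in\arg\max_{y}\{v(y)-\eta c(y)\}
\]
and has the buyer pay the seller $\sqrt{v(x)c(x)}$, the geometric mean of the reported value and cost.

\begin{theorem}[Two-Sided Mark-Up Mechanism]\label{th:mech}\quad\newline
The mechanism $M^{\ast}$ is robust and budget balanced. At every profile,
\[
U=\eta^{1-p}S,\qquad\Pi=\eta^{-p}S,\qquad W=\rho(\eta)S.
\]
The share $\rho(\eta)$ increases from $2/e$ to $1$ as $\eta$ increases from $1$ to $\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:scale}, the reported functions satisfy $v(x)=\eta^{2}c(x)$ at the selected bundle. The payment $t$ thus has two representations:
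\begin{equation}
t=\eta\,c(x)=v(x)/\eta.
\label{two}
\end{equation}
Fix the seller's report $c$. Whatever the buyer reports, he receives some bundle $x$ and pays $\eta c(x)$. His payoff is at most $\max\{v-\eta c\}$, which the truth attains. Now fix the buyer's report $v$. Whatever the seller reports, she supplies some bundle $x$ and receives $v(x)/\eta$. Her payoff is at most $\max\{v/\eta-c\}$. The truth attains this bound, because $v/\eta-c$ and $v-\eta c$ have the same maximizers. Lemma \ref{lem:scale} gives both payoffs, which are nonnegative. Finally,
\[
\frac{d\log\rho}{d\eta}=\frac{1}{(\eta-1)^{2}}\left(\log\eta-\frac{2(\eta-1)}{\eta+1}\right)>0,
\]
and the two limits follow from \eqref{rho}.
\end{proof}

The first representation in \eqref{two} is the seller's optimal tariff in Bergemann, Heumann and Morris (2023), and the second is the buyer's optimal tariff in their procurement problem. Each trader thus obtains the share that he or she would have guaranteed by designing the mechanism alone.

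\subsection{A Minmax Problem}

To bound the guarantee from above, we give the designer a prior and weaken all three constraints. Given independent priors, a mechanism is \emph{Bayesian feasible} if it is Bayesian incentive compatible, is interim individually rational, has integrable values, costs and payments, and has $\E[t_{B}-t_{S}]\geq0$. By \eqref{bound}, a robust mechanism is Bayesian feasible whenever $\E[S]<\infty$.

\begin{theorem}[Optimality and Uniqueness]\label{th:minmax}\quad
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there are independent priors with $0<\E[S]<\infty$ under which every Bayesian feasible mechanism has $\E[W]\leq(\rho(\eta)+\varepsilon)\E[S]$. Hence no robust mechanism guarantees more than $\rho(\eta)$.
\item[(ii)] If a robust mechanism guarantees $\rho(\eta)$, then at every profile it selects a maximizer of $v-\eta c$ with probability one and has the payments of $M^{\ast}$.
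\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $v=A|x|^{a}$ and $c=B|x|^{b}$, with
\begin{equation}
\Pr(A\geq s)=s^{-\alpha}\ \ (s\geq1),\qquad\Pr(B\leq s)=s^{\gamma}\ \ (0<s\leq1).
\label{priors}
\end{equation}
Take $\alpha>p$ and $\gamma>p-1$, so that $\E[S]<\infty$ by Lemma \ref{lem:scale}. Let $y(A)$ be the interim expectation of $|x|^{a}$. The buyer's interim payoff is convex and nonnegative, with subgradient $y(A)$. Therefore
\[
\E[U]\geq\int_{1}^{\infty}y(s)s^{-\alpha}\,ds=\E[V]/\alpha.
\]
In the same way, $\E[\Pi]\geq\E[C]/\gamma$. Define $\mu$ by $\eta\mu=(1+1/\gamma)/(1-1/\alpha)$. Then
\begin{equation}
0\leq\E[t_{B}-t_{S}]=\E[W-U-\Pi]\leq(1-1/\alpha)\,\E[V-\eta\mu C].
\label{budget}
\end{equation}
Together with Lemma \ref{lem:scale}, this gives
\[
(\eta-1)\mu\,\E[C]\leq\E[V-\mu C]\leq\mu^{1-p}\,\E[S].
\]
Provided that $\mu\geq1$, it follows that
\begin{equation}
\E[W]=\E[V-\mu C]+(\mu-1)\E[C]\leq w(\mu)\,\E[S].
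\label{bayes}
\end{equation}
As $\alpha\downarrow p$ and $\gamma\downarrow p-1$, we have $\mu\to\eta$ and $w(\mu)\to\rho(\eta)$.

(ii) If $S=0$, the claim follows from \eqref{bound}. Fix $(v,c)$ with $S>0$ and consider the profiles $(Av,Bc)$ for $A,B>0$. We view $V,C,U,\Pi$ as functions of $(A,B)$ and mark their values under $M^{\ast}$ with a star. By (IC), $V/A$ is nondecreasing in $A$ and $C/B$ is nonincreasing in $B$. The envelope formula and (IR) give
\begin{equation}
U(A,B)\geq\int_{0}^{A}V(s,B)\frac{ds}{s},\qquad\Pi(A,B)\geq\int_{B}^{\infty}C(A,s)\frac{ds}{s}.
\label{env}
\end{equation}
Both hold with equality for $M^{\ast}$, since $V^{\ast}$ and $C^{\ast}$ are proportional to $A^{p}B^{1-p}$.

Let $\Delta V=V-V^{\ast}$ and $\Delta C=C-C^{\ast}$. The guarantee says that $\Delta C\leq\Delta V$. Since $M^{\ast}$ maximizes $V-\eta C$, we also have $\Delta V\leq\eta\Delta C$. Thus both differences are nonnegative, and one vanishes exactly when the other does. By (ND), \eqref{env} and the budget balance of $M^{\ast}$,
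\[
\Delta V-\Delta C\geq\int_{0}^{A}\Delta V(s,B)\frac{ds}{s}+\int_{B}^{\infty}\Delta C(A,s)\frac{ds}{s}.
\]
We use $\Delta C\geq\Delta V/\eta$ on both sides and multiply by $p$. Let $\xi(y,z)$ be the ratio $\Delta V/V^{\ast}$ at $(A,B)=(e^{y},e^{-z})$. The result is
\[
\xi(y,z)\geq\int_{0}^{\infty}pe^{-ps}\xi(y-s,z)\,ds+\int_{0}^{\infty}(p-1)e^{-(p-1)s}\xi(y,z-s)\,ds.
\]
So $\xi$ is at least the sum of two averages of itself. It is nonnegative, and it is bounded by \eqref{bound}. Hence
\[
K\triangleq\iint e^{-\delta(|y|+|z|)}\xi(y,z)\,dy\,dz
\]
is finite for $\delta>0$. Shifting one argument of $\xi$ by $s$ multiplies this integral by at least $e^{-\delta s}$, so
\[
K\geq\left(\frac{p}{p+\delta}+\frac{p-1}{p-1+\delta}\right)K.
\]
For small $\delta$ the factor exceeds one. Thus $K=0$ and $\xi=0$ almost everywhere.

For almost every $B$, the monotone function $V/A$ agrees with the continuous function $V^{\ast}/A$ at almost every $A$, and therefore at every $A$. For every $A$, we then have $\Delta C=0$ at almost every $B$, and at every $B$ by the monotonicity of $C/B$. So $V=V^{\ast}$ and $C=C^{\ast}$ everywhere, and the lottery is concentrated on maximizers of $v-\eta c$. By \eqref{env}, $U\geq U^{\ast}$ and $\Pi\geq\Pi^{\ast}$. By (ND), $U+\Pi\leq W=U^{\ast}+\Pi^{\ast}$. Hence the payoffs and the payments coincide with those of $M^{\ast}$.
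\end{proof}

Part (ii) rules out even a local improvement. Extra trade at some profiles raises the rents of both traders at others. Those rents must be financed by still more trade, and the required increases grow without bound.

\section{Private Elasticities}\label{sec:private}

The mechanism $M^{\ast}$ depends on $\eta$. We now let $a\in I$ and $b\in J$ be private, where $I$ and $J$ are intervals of positive numbers and every element of $I$ is smaller than every element of $J$. We write $\underline{a}=\inf I\geq0$ and $\bar{b}=\sup J\leq\infty$. A report consists of a function and its elasticity. For example, $I=(0,1]$ and $J=(1,\infty)$ allow every concave and every strictly convex power function.

\subsection{Eliciting the Elasticities}

If $M^{\ast}$ were run at the reported elasticities, the buyer would overstate $a$ and the seller would understate $b$. Both would be trying to narrow the gap $b-a$. We deter this by making trade less likely when the gap is narrow.

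\begin{theorem}[Mark-Up with Rationing]\label{th:elicit}\quad\newline
Suppose that $\bar{b}<\infty$. Run $M^{\ast}$ with the reported ratio $\eta=b/a$ with probability
\[
\pi(a,b)=\frac{b-a}{\bar{b}-\underline{a}},
\]
and have no trade and no payment otherwise. This mechanism is robust and budget balanced, and $W=\pi(a,b)\rho(b/a)S$ at every profile.
\end{theorem}

\begin{proof}
Only (IC) needs proof. Fix the seller's report $(c,b)$, and let a buyer of type $(v,a)$ report any valuation with elasticity $a'$. By \eqref{two}, he pays $(b/a')c(x)$ if trade occurs. By Lemma \ref{lem:scale}, his payoff is at most
\[
\pi(a',b)\max_{x}\Big\{v(x)-\frac{b}{a'}c(x)\Big\}=\frac{b-a'}{\bar{b}-\underline{a}}\Big(\frac{a'}{b}\Big)^{\frac{a}{b-a}}S,
\]
with equality if he tells the truth. The right-hand side is log-concave in $a'$, and its derivative vanishes at $a'=a$.

Now fix $(v,a)$, and let a seller of type $(c,b)$ report any cost with elasticity $b'$. She receives $(a/b')v(x)$ if trade occurs, so her payoff is at most
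\[
\pi(a,b')\max_{x}\Big\{\frac{a}{b'}v(x)-c(x)\Big\}=\frac{b'-a}{\bar{b}-\underline{a}}\Big(\frac{a}{b'}\Big)^{\frac{b}{b-a}}S,
\]
again with equality at the truth. The elasticity of the right-hand side with respect to $b'$ is $b'/(b'-a)-b/(b-a)$. It is positive for $b'<b$ and negative for $b'>b$.
\end{proof}

If $b$ is known and $\underline{a}=0$, then $\pi=(\eta-1)/\eta$. The buyer in effect chooses his own mark-up, and is served with probability equal to its Lerner index.

\subsection{The Optimal Guarantee}

We next ask how much rationing is necessary. We measure performance by the traders' joint payoff $U+\Pi$, which is the realized surplus in any budget-balanced mechanism. Define
\[
\beta(a,b)\triangleq\frac{b-a}{b-\underline{a}}\,\rho(b/a).
\]

\begin{theorem}[Optimal Guarantee with Private Elasticities]\label{th:private}\quad
\begin{enumerate}
\item[(i)] For every robust mechanism and every $(a,b)\in I\times J$, the infimum of $(U+\Pi)/S$ over profiles with elasticities $(a,b)$ is at most $\beta(a,b)$.
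\item[(ii)] For every $\varepsilon\in(0,1)$ there is a robust, budget-balanced mechanism with $W\geq(1-\varepsilon)\beta(a,b)S$ at every profile. If $J$ is a single point, the mechanism of Theorem \ref{th:elicit} attains $\beta(a,b)$ exactly.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Fix $b$ and write $q=|x|$. We average the mechanism over the units in which money and quantity are measured, and then compare buyers with nearby elasticities.

\emph{Step 1: Averaging.} For $a\in I$ and $g=(\kappa,\lambda)\in\R_{++}^{2}$, consider the profile
\[
v=\kappa(q/\lambda)^{a},\qquad c=\kappa(q/\lambda)^{b}.
\]
Its efficient surplus is $\kappa S_{a}$, where $S_{a}=\max_{q}\{q^{a}-q^{b}\}$. At this profile, let
\[
N_{a}(s;g)=\E[(q/\lambda)^{s}]\ \ (0\leq s\leq b),\qquad T_{a}(g)=t_{B}/\kappa,\qquad P_{a}(g)=t_{S}/\kappa,
\]
with $N_{a}(0;g)=1$. By (IR), (ND) and Jensen's inequality,
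\[
N_{a}(b;g)\leq P_{a}(g)\leq T_{a}(g)\leq N_{a}(a;g)\leq N_{a}(b;g)^{a/b}.
\]
Hence $N_{a}(b;g)\leq1$, and all these functions of $g$ take values in $[0,1]$.

The set $\R_{++}^{2}$ is an abelian group under coordinatewise multiplication. Every abelian group has an invariant mean (Greenleaf, 1969): a positive linear functional on all bounded functions that maps the constant $1$ to $1$ and is unchanged by translations. Fix one, and write $N_{a}(s)$, $T_{a}$ and $P_{a}$ for the means over $g$. H\"{o}lder's inequality holds both for lotteries and for the mean, so $N_{a}(s)$ is log-convex in $s$. Also $N_{a}(0)=1$ and $P_{a}\leq T_{a}$.

Let $r>0$ and $a'\in I$. The profile indexed by $a'$ and $(r^{b}\kappa,r\lambda)$ has the same cost function as the profile indexed by $a$ and $(\kappa,\lambda)$, so the buyer can deviate to it. The profile indexed by $a$ and $(r^{a}\kappa,r\lambda)$ has the same valuation, so the seller can deviate to it. We divide the two incentive constraints by $\kappa$ and take means:
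\begin{align}
N_{a}(a)-T_{a}&\geq r^{a}N_{a'}(a)-r^{b}T_{a'},\label{icb}\\
P_{a}-N_{a}(b)&\geq r^{a}P_{a}-r^{b}N_{a}(b).\label{ics}
\end{align}

\emph{Step 2: One elasticity.} For $a'=a$, both right-hand sides are maximized at $r=1$. With $\eta=b/a$, the first-order conditions are
\[
T_{a}=N_{a}(a)/\eta,\qquad P_{a}=\eta N_{a}(b).
\]
Since $P_{a}\leq T_{a}$, we get $N_{a}(b)\leq N_{a}(a)/\eta^{2}$. Let $q_{a}=\eta^{-2/(b-a)}$, the quantity chosen by $M^{\ast}$ at $g=(1,1)$, and define $\pi_{a}$ by $N_{a}(a)=\pi_{a}q_{a}^{a}$. Then
\begin{equation}
T_{a}=\pi_{a}\eta q_{a}^{b},\qquad N_{a}(b)\leq\pi_{a}q_{a}^{b}.
\label{pay}
\end{equation}
For $0\leq s\leq a$, write $a=\theta s+(1-\theta)b$ with $\theta\in(0,1]$. Log-convexity gives $N_{a}(a)\leq N_{a}(s)^{\theta}N_{a}(b)^{1-\theta}$, and so
\begin{equation}
N_{a}(s)\geq\pi_{a}q_{a}^{s}\qquad(0\leq s\leq a).
\label{extra}
\end{equation}
The case $s=0$ shows that $\pi_{a}\leq1$. The mean of $(U+\Pi)/\kappa$ is
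\begin{equation}
(1-1/\eta)N_{a}(a)+(\eta-1)N_{a}(b)\leq\pi_{a}(q_{a}^{a}-q_{a}^{b})=\pi_{a}\rho(\eta)S_{a}.
\label{joint}
\end{equation}

\emph{Step 3: Two elasticities.} Let $a<a'$. The left-hand side of \eqref{icb} equals $\pi_{a}(a/b)^{a/(b-a)}S_{a}$. By \eqref{pay} and \eqref{extra} applied to $a'$, the right-hand side is at least
\[
\pi_{a'}\Big[(rq_{a'})^{a}-\frac{b}{a'}(rq_{a'})^{b}\Big].
\]
By Lemma \ref{lem:scale}, the maximum of this expression over $r$ is $\pi_{a'}(a'/b)^{a/(b-a)}S_{a}$. Hence
\[
\pi_{a'}\leq\pi_{a}\,(a/a')^{a/(b-a)}.
\]
Now take $a_{0}\leq a$ in $I$, multiply these inequalities along a partition of $[a_{0},a]$, and let the mesh go to zero:
\[
\pi_{a}\leq\pi_{a_{0}}\exp\Big(-\int_{a_{0}}^{a}\frac{ds}{b-s}\Big)\leq\frac{b-a}{b-a_{0}}.
\]
Let $a_{0}$ tend to $\underline{a}$. The infimum of a function is at most its mean, so \eqref{joint} gives the result.
\end{proof}

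\begin{proof}[Proof of (ii)]
The last statement is immediate. For the first, we trade with the larger probability $(b-a)/(b-\underline{a})$, and deter the seller from understating $b$ by a small risk of a very large order.

Let the random variable $Y$ equal zero with probability $1-\delta$, and otherwise have a density proportional to $e^{-y}(1+y)^{-4}$ on $y>0$. Let $\Lambda(s)=\log\E[e^{sY}]$. Then $\Lambda$ is finite on $[0,1]$ and infinite for $s>1$. For small $\delta>0$,
\[
0\leq\Lambda''(s)\leq\E[Y^{2}e^{Y}]\leq\varepsilon\qquad(0\leq s\leq1).
\]
Given the reports $(v,a)$ and $(c,b)$, set $\tilde{v}=e^{\Lambda(a/b)}v$ and $\tilde{c}=e^{\Lambda(1)}c$. Let $x$ and $t$ be the bundle and the payment of $M^{\ast}$ at $(\tilde{v},\tilde{c})$, with $\eta=b/a$. With probability $(b-a)/(b-\underline{a})$, the seller delivers $e^{Y/b}x$ and the buyer pays her $t$. Otherwise there is no trade and no payment.

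The expected value and cost of $e^{Y/b}x$ are $\tilde{v}(x)$ and $\tilde{c}(x)$. So the mechanism satisfies (IR) and is budget balanced. The distribution of $e^{Y/b}$ does not depend on the buyer's report. His incentive constraint therefore follows as in Theorem \ref{th:elicit}, applied to $(\tilde{v},\tilde{c})$.

A seller with elasticity $b$ who reports $b'<b$ has infinite expected cost unless $x=0$, in which case her payoff is zero. If she reports $b'\geq b$, then by \eqref{two} and Lemma \ref{lem:scale} her payoff is at most
\[
\frac{b'-a}{b'-\underline{a}}\Big(\frac{a}{b'}\Big)^{p}\exp\big(p\Lambda(a/b')-(p-1)\Lambda(b/b')\big)\,S,
\]
with equality at the truth. Here $p=b/(b-a)$, and $pa=(p-1)b=ab/(b-a)$. The elasticity of this bound with respect to $b'$ is
\[
\Big(\frac{b'}{b'-a}-p\Big)-\frac{b'}{b'-\underline{a}}+\frac{ab}{(b-a)b'}\big(\Lambda'(b/b')-\Lambda'(a/b')\big).
\]
The three terms are at most $0$, $-1$ and $\varepsilon ab/(b')^{2}\leq\varepsilon$. The bound is thus nonincreasing on $b'\geq b$, and the truth is optimal.

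Finally, with $s=a/b$ and $p=1/(1-s)$, the realized surplus is
\[
W=\beta(a,b)\exp\big(p\,[\Lambda(s)-s\Lambda(1)]\big)\,S.
\]
Since $\Lambda(0)=0$ and $\Lambda''\leq\varepsilon$, the term in square brackets is at least $-\varepsilon s(1-s)/2$. The exponential is therefore at least $e^{-\varepsilon/2}\geq1-\varepsilon$.
\end{proof}

There is thus no trade-off between performing well at one pair of elasticities and at another. When $\underline{a}=0$, the mechanism in part (ii) contains no parameter of the environment, and the optimal share is $(1-1/\eta)\rho(\eta)$. For example, if all that is known is that $a\leq1$ and $b\geq2$, the optimal guarantee is $3/8$, as a supremum.

The construction in part (ii) uses rare extreme outcomes in the spirit of Mirrlees (1999), and participation holds only in expectation over them. The simpler mechanism of Theorem \ref{th:elicit} satisfies participation in every realization, and falls short of $\beta(a,b)$ by the factor $(b-\underline{a})/(\bar{b}-\underline{a})$.

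\section{Many Buyers and Sellers}

There are now $n$ buyers and $m$ sellers. An allocation $x=(x_{ij})$ specifies the bundle $x_{ij}\in\R_{+}^{d}$ that seller $j$ delivers to buyer $i$. The valuation $v_{i}$ and the cost $c_{j}$ depend on the trader's own trades and satisfy the assumptions of Section \ref{sec:model} as functions of those trades. We write $v=\sum_{i}v_{i}$ and $c=\sum_{j}c_{j}$, so that Lemma \ref{lem:scale} applies. Likewise $V,C,U,\Pi,t_{B},t_{S}$ now denote totals. The constraints (IC) and (IR) apply to each trader.

Let $x^{-i}$ and $x^{-j}$ denote $x$ with the trades of buyer $i$ or of seller $j$ set to zero. We assume throughout that there are no economies of scope across buyers:
\begin{equation}
\sum_{i}\big[c_{j}(x)-c_{j}(x^{-i})\big]\geq c_{j}(x)\qquad\text{for all }j,x.
\tag{C}\label{C}
\end{equation}
This holds if $n=1$, or if $c_{j}$ is a sum of convex functions of weighted totals of output. We say that the sellers are \emph{substitutes} if
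\begin{equation}
\sum_{j}\big[v_{i}(x)-v_{i}(x^{-j})\big]\leq v_{i}(x)\qquad\text{for all }i,x.
\tag{S}\label{S}
\end{equation}
This holds if $m=1$, and for sums and maxima of concave functions of weighted totals of consumption. We set $k=1$ for the domain in which \eqref{S} is imposed, and $k=m$ for the domain in which it is not.

For $\mu\geq1$, let $G=\max\{v-\mu c\}$. Let $G_{-i}$ and $G_{-j}$ be the same maximum with the trades of $i$ or of $j$ set to zero. The mechanism $M_{\mu}$ selects a maximizer $x$ of $v-\mu c$. Buyer $i$ pays $v_{i}(x)-(G-G_{-i})$, and seller $j$ receives $c_{j}(x)+(G-G_{-j})/\mu$. With two traders, $M_{\eta}=M^{\ast}$.

\begin{lemma}[Total Rents]\label{lem:rent}\quad\newline
The mechanism $M_{\mu}$ satisfies (IC) and (IR). Moreover $U\leq G$ and $\Pi\leq kG/\mu$, so that
\[
t_{B}-t_{S}\geq(\mu-1)c(x)-kG/\mu.
\]
\end{lemma}

\begin{proof}
Whatever buyer $i$ reports, his payoff is $v(x)-\mu c(x)-G_{-i}$, evaluated with his true valuation and the reports of the others. The payoff of seller $j$ is likewise $(v(x)-\mu c(x)-G_{-j})/\mu$. The terms $G_{-i}$ and $G_{-j}$ do not depend on the trader's own report and lie in $[0,G]$. This gives (IC), (IR) and $\Pi\leq mG/\mu$. Since $x^{-i}$ and $x^{-j}$ are feasible without the respective trader,
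\begin{align*}
G-G_{-i}&\leq v_{i}(x)-\mu\big[c(x)-c(x^{-i})\big],\\
G-G_{-j}&\leq\big[v(x)-v(x^{-j})\big]-\mu c_{j}(x).
\end{align*}
Summing the first line and using \eqref{C} gives $U\leq G$. Summing the second and using \eqref{S} gives $\Pi\leq G/\mu$. Finally, $t_{B}-t_{S}=W-U-\Pi$ and $W=G+(\mu-1)c(x)$.
\end{proof}

\subsection{Constant Elasticity}

Suppose that the elasticities $a$ and $b$ are public and common to all buyers and to all sellers. Let $\mu_{k}\triangleq1+k(\eta-1)$.

\begin{theorem}[Optimal Guarantee in Markets]\label{th:market}\quad\newline
For all $n,m\geq1$, the mechanism $M_{\mu_{k}}$ is robust and realizes the share
\[
\frac{W}{S}=\frac{1+k\eta}{(1+k(\eta-1))^{p}}
\]
at every profile. The mechanism $M_{\eta\mu_{k}}$ is robust and earns a budget surplus of at least $\eta^{-p}\mu_{k}^{1-p}S$ at every profile. Neither share can be improved, even by Bayesian feasible mechanisms, in the worst case over independent priors.
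\end{theorem}

\begin{proof}
By Lemma \ref{lem:scale}, $G=(\eta-1)\mu c(x)=\mu^{1-p}S$. Lemma \ref{lem:rent} then gives
\[
t_{B}-t_{S}\geq(\mu-\mu_{k})c(x).
\]
At $\mu=\mu_{k}$ there is no deficit, and the share is $w(\mu_{k})$, which is the stated expression. At $\mu=\eta\mu_{k}$ the right-hand side is $G/\eta=\eta^{-p}\mu_{k}^{1-p}S$.

For the upper bounds, let $v_{i}=0$ for $i>1$ and
\[
v_{1}(x)=A\prod_{j=1}^{k}|x_{1j}|^{a/k},\qquad c_{j}(x)=B_{j}\sum_{i}|x_{ij}|^{b}.
\]
These satisfy \eqref{C}, and they satisfy \eqref{S} when $k=1$. Draw $A,B_{1},\dots,B_{m}$ independently from the distributions in \eqref{priors}. Rescaling each seller's output shows that $S$ is proportional to $A^{p}\prod_{j\leq k}B_{j}^{-(p-1)/k}$. It is integrable if $\alpha>p$ and $\gamma>(p-1)/k$. A robust mechanism is then Bayesian feasible, because $V$, $C$ and each trader's payoff lie in $[0,2^{p}S]$.

The envelope argument of Theorem \ref{th:minmax}, applied to each trader, gives $\E[U]\geq\E[V]/\alpha$ and $\E[\Pi]\geq\E[C]/\gamma$. So \eqref{budget} and \eqref{bayes} hold as before. By Lemma \ref{lem:scale}, \eqref{budget} also bounds the expected budget surplus by $(1-1/\alpha)(\eta\mu)^{1-p}\E[S]$. As $\alpha\downarrow p$ and $\gamma\downarrow(p-1)/k$, we have $\mu\to\mu_{k}$ and $1-1/\alpha\to1/\eta$. The two bounds converge to the two stated shares.
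\end{proof}

With substitutes, the guarantee is $\rho(\eta)>2/e$ in every market. With complements, each seller adds her own margin $\eta-1$, and the guarantee at $\eta=2$ is $(1+2m)/(1+m)^{2}$. The second share is the optimal profit guarantee of an intermediary. It equals $1/8$ when $\eta=2$ and $k=1$. Formally setting $k=0$ returns the guarantee $\eta^{-p}$ that Bergemann, Heumann and Morris (2023) obtain when the cost is known.

\subsection{Non-Constant Elasticity}

We now drop homogeneity. In place of \eqref{hom}, suppose that for all $\lambda\geq1$,
\[
\lambda^{\underline{a}}v_{i}(x)\leq v_{i}(\lambda x)\leq\lambda^{\bar{a}}v_{i}(x),\qquad\lambda^{\underline{b}}c_{j}(x)\leq c_{j}(\lambda x)\leq\lambda^{\bar{b}}c_{j}(x),
\]
where $0<\underline{a}\leq\bar{a}<\underline{b}\leq\bar{b}<\infty$. Let $\underline{\eta}=\underline{b}/\bar{a}$ and $\bar{\eta}=\bar{b}/\underline{a}$. Lemma \ref{lem:rent} did not use homogeneity and remains valid.

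\begin{proposition}[Random Mark-Up]\label{prop:var}\quad\newline
Under \eqref{C} and \eqref{S}, there is a robust mechanism with
\[
W\geq\frac{1}{2}\,\frac{\underline{\eta}-1/\underline{\eta}}{\bar{\eta}-1/\bar{\eta}}\;S
\]
at every profile. With two traders, the same bound holds for $U+\Pi$.
\end{proposition}

\begin{proof}
Let $x_{\mu}$ maximize $v-\mu c$, and write $G(\mu)$ for the maximum and $C(\mu)=c(x_{\mu})$. Scaling $x_{\mu}$ slightly up shows that $\underline{a}\,v(x_{\mu})\leq\bar{b}\mu C(\mu)$. Scaling it slightly down shows that $\bar{a}\,v(x_{\mu})\geq\underline{b}\mu C(\mu)$. Hence
\begin{equation}
(\underline{\eta}-1)\mu C(\mu)\leq G(\mu)\leq(\bar{\eta}-1)\mu C(\mu).
\label{el}
\end{equation}
The function $G$ is convex, with $G'=-C$ almost everywhere. Let $\theta=1/(\underline{\eta}-1)$. By \eqref{el}, $\mu^{\theta}G(\mu)$ is nondecreasing, so $G(\mu)\geq\mu^{-\theta}S$ for $\mu\geq1$.

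Let $\nu$ be the measure with density $1/\mu$ on $[1,\bar{\eta}^{2}]$ and an atom of size $h=\bar{\eta}-1/\bar{\eta}$ at $\bar{\eta}^{2}$. Its total mass is $2\log\bar{\eta}+h\leq2h$. Draw $\mu$ from $\nu$, normalized to a probability, implement the allocation of $M_{\mu}$, and set each payment equal to its expectation over $\mu$. This preserves (IC) and (IR).

By Lemma \ref{lem:rent}, the budget surplus of $M_{\mu}$ is at least
\[
R(\mu)\triangleq(\mu-1)C(\mu)-G(\mu)/\mu.
\]
Almost everywhere, $R(\mu)/\mu$ is the derivative of $-(1-1/\mu)G(\mu)$. The density therefore contributes $-(1-\bar{\eta}^{-2})G(\bar{\eta}^{2})$ to $\int R\,d\nu$. By \eqref{el}, $R(\bar{\eta}^{2})\geq G(\bar{\eta}^{2})/\bar{\eta}$, so the atom contributes at least $(1-\bar{\eta}^{-2})G(\bar{\eta}^{2})$. Thus $\int R\,d\nu\geq0$, and (ND) holds.

The surplus of $M_{\mu}$ is $R(\mu)+(1+1/\mu)G(\mu)$. With two traders, the second term is exactly $U+\Pi$. For $s\geq\theta$ we have $h\geq\bar{\eta}-1\geq1/s$, and so
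\[
\int\mu^{-s}\,d\nu=\frac{1-\bar{\eta}^{-2s}}{s}+h\bar{\eta}^{-2s}\geq\frac{1}{s}.
\]
It follows that
\[
\int(1+1/\mu)G(\mu)\,d\nu\geq\Big(\frac{1}{\theta}+\frac{1}{\theta+1}\Big)S=(\underline{\eta}-1/\underline{\eta})S.
\]
Dividing by the mass of $\nu$ gives the bound.
\end{proof}

The loss from not knowing the elasticities is thus only linear in the ratio $(\underline{\eta}-1)/(\bar{\eta}-1)$. With two traders and $\underline{b}=\bar{b}$, Theorem \ref{th:private}(i) shows that no robust mechanism guarantees the traders more than $(1-1/\underline{\eta})/(1-1/\bar{\eta})$. In that case the proposition is tight up to the factor $2(\bar{\eta}+1)/(\underline{\eta}+1)$.

\section{Conclusion}

The constant mark-up that is optimal for a seller without a prior also solves the problem of trade with two-sided private information. It is the only mechanism that attains the best surplus guarantee with dominant strategies, voluntary participation and no deficit. The designer need not know the mark-up either, since rationing elicits it, and we determined exactly what this costs the traders.

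Three questions remain. We have not found the exact guarantee for non-constant elasticities. With more than two traders, our mechanisms may run a budget surplus, which $W$ counts, and we do not know the optimal guarantee under exact budget balance. And they keep the same mark-up as a market becomes thick, so it would be useful to combine their worst-case guarantee with the asymptotic efficiency of a double auction.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Andreyanov, P., and T. Sadzik (2021): ``Robust Mechanism Design of Exchange,'' \emph{Review of Economic Studies}, 88, 521--573.
\item Babaioff, M., N. Nisan, and A. Shaulker (2026): ``The Power and Limits of Money Burning in Bilateral Trade,'' arXiv:2611.05505.
\item Bergemann, D., Y. Cai, K. Wang, J. Wu, and R. Xu (2026): ``Second-Best Trade Is Half Efficient in Multidimensional Markets,'' arXiv:2611.14489.
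\item Bergemann, D., T. Heumann, and S. Morris (2023): ``The Optimality of Constant Mark-Up Pricing,'' arXiv:2301.13827.
\item Bergemann, D., T. Heumann, and S. Morris (2025): ``Procurement without Priors: A Simple Mechanism and its Notable Performance,'' arXiv:2512.09129.
\item Blum, A., A. Gupta, Y. Mansour, and A. Sharma (2011): ``Welfare and Profit Maximization with Production Costs,'' arXiv:1110.4992.
\item \v{C}opi\v{c}, J., and C. Ponsat\'{\i} (2016): ``Optimal Robust Bilateral Trade: Risk Neutrality,'' \emph{Journal of Economic Theory}, 163, 276--287.
\item \v{C}opi\v{c}, J., and C. Ponsat\'{\i}: ``Ex-Post Constrained-Efficient Bilateral Trade with Risk-Averse Traders,'' working paper, California Institute of Technology.
\item Deng, Y., J. Mao, B. Sivan, and K. Wang (2022): ``Approximately Efficient Bilateral Trade,'' \emph{Proceedings of STOC}; arXiv:2111.03611.
\item Du, S., and H. Zhu (2017): ``Bilateral Trading in Divisible Double Auctions,'' \emph{Journal of Economic Theory}, 167, 285--311.
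\item Gerstgrasser, M., P. Goldberg, B. de Keijzer, P. Lazos, and A. Skopalik (2019): ``Multi-Unit Bilateral Trade,'' \emph{Proceedings of AAAI}.
\item Greenleaf, F. (1969): \emph{Invariant Means on Topological Groups and Their Applications}, Van Nostrand.
\item Hagen, M., and \'{A}. Hernando-Veciana (2021): ``Multidimensional Bargaining and Posted Prices,'' \emph{Journal of Economic Theory}, 196, 105317.
\item Hagerty, K., and W. Rogerson (1987): ``Robust Trading Mechanisms,'' \emph{Journal of Economic Theory}, 42, 94--107.
\item Hartline, J., and T. Roughgarden (2014): ``Optimal Platform Design,'' working paper.
\item Liu, Z., Y. Qin, Z. Ren, and Z. Wang (2026): ``Second-Best Bilateral Trade is $1/2$ Efficient,'' arXiv:2606.03849.
\item Maskin, E., and J. Riley (1984): ``Monopoly with Incomplete Information,'' \emph{RAND Journal of Economics}, 15, 171--196.
\item McAfee, R. P. (1992): ``A Dominant Strategy Double Auction,'' \emph{Journal of Economic Theory}, 56, 434--450.
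\item Mirrlees, J. (1999): ``The Theory of Moral Hazard and Unobservable Behaviour: Part I,'' \emph{Review of Economic Studies}, 66, 3--21.
\item Mussa, M., and S. Rosen (1978): ``Monopoly and Product Quality,'' \emph{Journal of Economic Theory}, 18, 301--317.
\item Myerson, R., and M. Satterthwaite (1983): ``Efficient Mechanisms for Bilateral Trading,'' \emph{Journal of Economic Theory}, 29, 265--281.
\item Roberts, K. (1979): ``The Characterization of Implementable Choice Rules,'' in \emph{Aggregation and Revelation of Preferences}, ed.\ J.-J. Laffont, North-Holland.
\end{list}

\end{document}
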